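\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Self-commutators of quasi-parabolic composition operators]{Schatten Class Self-commutators of Quasi-parabolic Composition Operators on Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A composition operator on $H^2$ is quasi-parabolic if its symbol, moved to the upper half-plane, is $z+\psi(z)$ with $\psi\in H^\infty$ and $\Im\psi>\epsilon>0$. G\"ul proved that its self-commutator is compact when $\psi$ is quasi-continuous. We determine, for every such $\psi$ and every $0<p<\infty$, whether the self-commutator lies in the Schatten class $S_p$. For $p>1/2$ it does exactly when the mean oscillations of $\arg\psi$ over the intervals $[j-1,j+1]$ are $p$-summable. For $p\le1/2$ it never does on the disc, while on the half-plane a second order oscillation decides. The criteria extend to all Schatten--Lorentz classes. We also show that a trace class self-commutator forces the essential spectrum to be a single spiral.
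\end{abstract}

\maketitle

\section{Introduction}

The starting point of this subject is the family of parabolic maps
\[\varphi_a(z)=\frac{2iz+a(1-z)}{2i+a(1-z)},\qquad \Im a>0,\]
which the Cayley transform $\mathfrak C(z)=(z-i)/(z+i)$ turns into translations of the upper half-plane $\HH$. Cowen \cite{Co} showed that the spectrum of $C_{\varphi_a}$ on $H^2(\DD)$ is a spiral. Bourdon, Levi, Narayan and Shapiro \cite{BLNS} showed that $C_{\varphi_a}$ is essentially normal.

G\"ul \cite{G} replaced the constant $a$ by a function and considered
\begin{equation}\label{qp}
\varphi(z)=\frac{2iz+\eta(z)(1-z)}{2i+\eta(z)(1-z)},\qquad \eta\in H^\infty(\DD),\quad \Im\eta>\epsilon>0 .
\end{equation}
On $\HH$ this map becomes $z+\psi(z)$ with $\psi=\eta\circ\mathfrak C$. He called $C_\varphi$ quasi-parabolic. His main theorem states that if $\eta$ is quasi-continuous ($\eta\in QC$), then $[C_\varphi^*,C_\varphi]=C_\varphi^*C_\varphi-C_\varphi C_\varphi^*$ is compact and the essential spectrum of $C_\varphi$ is a union of spirals.

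The spectral half of this theorem was pursued in \cite{GK}. It has now been overtaken by the general results of Chen and Gao \cite{CG} and of Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite{GLM}. For the other half, Katz \cite{Ka} characterized essential normality within the Kriete--Moorhouse class \cite{KM} of symbols that are smooth at finitely many contact points. These results do not measure the size of the self-commutator, and we know of no earlier Schatten class criterion for it.

Here we give such a criterion for all quasi-parabolic operators and all exponents. Quasi-continuity is not assumed. For $f\in L^\infty(\R)$ and $j\in\mathbb Z$ put
\[
\omega_j(f)=\min_{a\in\mathbb C}\|f-a\|_{L^2[j-1,j+1]},\qquad
\beta_j=\min_{a\in\mathbb C,\ \delta\in\R}\|\log\psi(x)-a-\delta x\|_{L^2[j-1,j+1]} .
\]
Note that the slope $\delta$ is required to be real. We write $s_n$ for singular values and $S_{p,r}$ for the Schatten--Lorentz classes.

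\begin{thmb}
Let $\varphi$ be as in \eqref{qp}, let $\psi=\eta\circ\mathfrak C$, and let $X=[C_\varphi^*,C_\varphi]$ on $H^2(\DD)$.
\begin{itemize}
\item[(i)] $X$ is compact if and only if $\omega_j(\arg\psi)\to0$ as $|j|\to\infty$.
\item[(ii)] For $\frac12<p<\infty$, $X\in S_p$ if and only if $\sum_j\omega_j(\arg\psi)^p<\infty$.
\item[(iii)] Always $\limsup n^2s_n(X)>0$, so $X\notin S_p$ for $p\le\frac12$. If $\eta$ is constant, then $s_n(X)\asymp n^{-2}$.
\item[(iv)] For $0<p<\infty$ and $0<r\le\infty$, $X\in S_{p,r}$ if and only if the sequence $\beta_j+(1+j^2)^{-1}$ is in $\ell^{p,r}$.
\end{itemize}
\end{thmb}

On $H^2(\HH)$ the term $(1+j^2)^{-1}$ is absent, and the criterion is $\beta\in\ell^{p,r}$ (Theorem A). Only the argument of $\psi$ enters (ii). For $p\le1$ the statement would be false with $\psi$ in place of $\arg\psi$. We do not treat symbols outside the quasi-parabolic class.

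Like \cite{G}, we view $C_\varphi$ as built from multiplications and Fourier multipliers. Instead of passing to the Calkin algebra, we freeze $\psi$ near each integer and linearize the self-commutator there. The decomposition into unit intervals follows Birman and Solomyak \cite{BS}. The splitting into sparse sets, used for lower bounds with exponents below one, is Luecking's device \cite{L}. The linearization is useful only once the oscillations of $\psi$ are known to tend to zero. We get this from an operator equation of the type studied by Rosenblum \cite{R}.

Section 2 collects the tools. Section 3 sets up the local approximation, and Section 4 converts it into estimates for singular values. Section 5 contains Theorems A and B and examples. Section 6 relates the results to the essential spectrum. It also shows that the cluster set in the spectral formula of \cite{G} has to be replaced by a smaller one.

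\section{Notation and Preliminaries}

Throughout, $\psi\in H^\infty(\HH)$, $\Im\psi>\epsilon>0$ and $K=\|\psi\|_\infty$. The function $\ell=\log\psi$ takes its values in a compact rectangle inside the strip $0<\Im z<\pi$. We put $\omega_j=\omega_j(\ell)$, so that $\beta_j\le\omega_j\asymp\omega_j(\psi)$.

We regard $H^2=H^2(\HH)$ as the space of functions in $L^2(\R)$ with Fourier spectrum in $[0,\infty)$, and $P$ is the projection onto it. Let $D=-i\,d/dx$ and $\jb x=|x+i|$. Multiplication by $a$ is $M_a$, and multiplication by the indicator of $J_k=[k,k+1]$ is $P_k$.

The operator $Cf=f(z+\psi(z))$ is a contraction on $H^2$, because $z+\psi$ has angular derivative $1$ at infinity \cite{EJ}. The disc operator with symbol \eqref{qp} is unitarily equivalent to $M_{1+\psi/(x+i)}C$ \cite[Section 2]{G}. To treat both cases together, we take $\kappa=0$ for the half-plane and $\kappa=1$ for the disc, and put
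\[
w=1+\frac{\kappa\psi}{x+i},\qquad T=M_wC,\qquad X=[T^*,T],\qquad e_j=\frac{\kappa}{\jb j}.
\]

For a bounded operator $B$, $s_n(B)$ denotes its approximation numbers. For a bounded sequence $a$, $a_n^*$ denotes the nonincreasing rearrangement of $|a|$. Recall that $a\in\ell^{p,r}$ means $(n^{1/p-1/r}a_n^*)\in\ell^r$, that $B\in S_{p,r}$ means $(s_n(B))\in\ell^{p,r}$, and that $S_p=S_{p,p}$.

Fix $0<q\le1$ and put
\[
\Sigma_n(B)=\sum_{k\le n}s_k(B)^q,\qquad \Sigma_n(a)=\sum_{k\le n}(a_k^*)^q,\qquad \hat a_j=\sup_k\jb{j-k}^{-2/q}|a_k| .
\]
Implied constants may depend on $\psi$ and $q$, but not on $j,k,l,n$. We use the following standard facts; see \cite{Mc} for the first and \cite{BeS} for the others.
\begin{itemize}
\item[(F1)] $\Sigma_n$ is subadditive. Indeed $\|\cdot\|_{S_q}^q$ is subadditive, and $\Sigma_n(B)$ is the supremum of $\|B\Pi\|_{S_q}^q$ over projections $\Pi$ of rank $n$.
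\item[(F2)] If $\Sigma_n(B)\lesssim\Sigma_n(a)$ for all $n$, then $\Sigma_n(BB^*)\lesssim\Sigma_n(a^2)$ (Hardy--Littlewood--P\'olya).
\item[(F3)] For $q<p$, $a\in\ell^{p,r}$ if and only if $((\Sigma_n(a)/n)^{1/q})_n\in\ell^{p,r}$ (Hardy's inequality). Also $a\to0$ if and only if $\Sigma_n(a)=o(n)$.
\item[(F4)] The discrete Hardy--Littlewood maximal operator $\mathcal M$ preserves null sequences, and $\sum_{k\le n}((\mathcal Ma)_k^*)^s\lesssim\sum_{k\le n}(a_k^*)^s$ for $s>1$.
\end{itemize}
By (F1), $\Sigma_n(\hat a)\lesssim\Sigma_n(a)$ and $\Sigma_n(\hat a^2)\lesssim\Sigma_n(a^2)$. Also $\hat a\lesssim\mathcal Ma$.

\begin{theorem}[\scshape Calder\'on's Theorem \cite{Ca}]\label{cal}
If $a$ is Lipschitz on $\R$, then $[M_a,|D|]$ is bounded on $L^2(\R)$, with norm $\lesssim\|a'\|_\infty$.
\end{theorem}

\begin{lemma}\label{block}
If $a$ is bounded and $\|P_jBP_k\|_{S_q}\lesssim a_j\jb{j-k}^{-2/q}$, then $\Sigma_n(B)\lesssim\Sigma_n(a)$. In particular $B$ is compact if $a\to0$.
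\end{lemma}

\begin{proof}
The operator $B_d=\sum_jP_jBP_{j+d}$ is a direct sum of blocks, and any $n$ of its singular values come from at most $n$ blocks. Hence $\Sigma_n(B_d)\lesssim\jb d^{-2}\Sigma_n(a)$. Now sum over $d$.
\end{proof}

\begin{lemma}\label{arg}
With $\theta=\arg\psi$ we have
\[\omega_j(\theta)\le\beta_j\lesssim\sum_k\jb{j-k}^{-2}\omega_k(\theta).\]
Hence $\beta\to0$ if and only if $\omega(\theta)\to0$. For $p>1/2$, $\beta\in\ell^{p,r}$ if and only if $\omega(\theta)\in\ell^{p,r}$.
\end{lemma}

\begin{proof}
We have $\beta_j^2=\omega_j(\theta)^2+d_j^2$, where $d_j$ is the distance in $L^2[j-1,j+1]$ from $\log|\psi|$ to the affine functions. Take $j=0$ and let $\theta_0$ be the mean of $\theta$ on $[-1,1]$. Up to sign and an additive constant, $\log|\psi|$ is the conjugate function of $\theta-\theta_0$.

The part of $\theta-\theta_0$ supported in $[-2,2]$ contributes $\lesssim\sum_{|k|\le1}\omega_k(\theta)$ in $L^2$. The contribution of the rest has second derivative on $[-1,1]$ bounded by a multiple of
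\[
\int_{|t|>2}\frac{|\theta(t)-\theta_0|}{|t|^3}\,dt\lesssim\sum_{m\ge1}m^{-3}\sum_{|k|\le m}\omega_k(\theta)\lesssim\sum_k\jb k^{-2}\omega_k(\theta).
\]
This proves the inequality. For $q>1/2$ it gives $\Sigma_n(\beta)\asymp\Sigma_n(\omega(\theta))$, and (F3) applies.
\end{proof}

\section{A local approximation scheme for quasi-parabolic operators}

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$, and put $\chi_a(t)=\chi(t-a)$. Fix also a smooth even real function $\rho$, supported in $[-2,2]$, with $\rho=1$ on $[-1,1]$.

For $c\in\HH$ let $F_c(t)=\chi_{-1}(t)e^{ict}$, and let $k(c,\cdot)$ be the convolution kernel of $F_c(D)$. This is a Schwartz function depending holomorphically on $c$. Define on $L^2(\R)$
\[
\tilde Tf(x)=w(x)\int k(\psi(x),x-y)f(y)\,dy,\qquad \tilde X=[\tilde T^*,\tilde T],\qquad Z=P\tilde T(I-P).
\]
Since $F_c(D)f=f(\cdot+c)$ for $f\in H^2$, the operator $\tilde T$ extends $T$. Extending $X$ by zero on $(H^2)^\perp$, we therefore have
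\begin{equation}\label{corner}
X=P\tilde XP+ZZ^* .
\end{equation}

We study $\tilde T$ near an integer $j$, and the functions and operators below may depend on $j$. For a function $h$ we write $h=\OO(\alpha_j)$ if
\[\|h\|_{L^2(J_k)}\lesssim\alpha_j\jb{k-j}^A\]
for some fixed $A$. The estimate is called \emph{pointwise} if it holds with the supremum norm on $J_k$. For an operator $B$ we write $B=\OO(\alpha_j)$ if, for some fixed $A$ and every $N$,
\[\|P_lBP_k\|_{S_q}\le C_N\,\alpha_j\jb{l-j}^A\jb{l-k}^{-N}.\]
Such a $B$ need not be bounded. It acts through its block matrix on functions whose norms in $L^2(J_k)$ grow at most polynomially.

A smooth multiplier $m$ is \emph{admissible} if $m'$ is a Schwartz function. Our multipliers depend smoothly on a parameter $c$ in a compact set, so their bounds are uniform in $j$.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(a)] If $B=\OO(\alpha_j)$, then $B^*=\OO(\alpha_j)$. If also $S=\OO(\alpha_j')$ is an operator or a function, then $BS=\OO(\alpha_j\alpha_j')$.
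\item[(b)] If $h=\OO(\alpha_j)$ and the kernel of $B$ satisfies $|\partial_y^mB(x,y)|\le C_{m,N}|h(x)|\jb{x-y}^{-N}$ for all $m,N$, then $B=\OO(\alpha_j)$.
\item[(c)] Multiplication by an admissible $m(D)$ preserves $\OO(\alpha_j)$, for functions and for operators.
\item[(d)] Let $|B(x,y)|\le C_N\jb{x-y}^{-N}$ for all $N$, let $h=\OO(\alpha_j)$, and let $|g|\lesssim|h|^2$. Then $Bh=\OO(\alpha_j)$ and $Bg=\OO(\alpha_j^2)$ pointwise. In particular, for functions with spectrum in $[-2,2]$ every $\OO$-estimate is pointwise and passes to derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (d) follow by summing over unit intervals, using $\jb{x+y}\le2\jb x\jb y$. For (b), multiply the kernel by a smooth cutoff in $y$ equal to $1$ on $J_k$, and expand in a Fourier series in $y$. This writes $P_lBP_k$ as a sum over $\nu\in\mathbb Z$ of rank one operators of norm $\lesssim\jb\nu^{-m}\jb{l-k}^{-N}\|h\|_{L^2(J_l)}$, with $m$ arbitrary. For (c), $m(D)$ is bounded on $L^2$ and its kernel decays rapidly away from the diagonal. Hence $\|P_lm(D)P_k\|\le C_N\jb{l-k}^{-N}$.
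\end{proof}

Let $a_j$ be the mean of $\ell$ on $[j-1,j+1]$, and put
\[\xi=x-j,\qquad c=c_j=e^{a_j},\qquad u=\psi-c .\]
The numbers $c_j$ and the values of $\psi$ lie in a fixed compact convex subset of $\HH$. The minimizer defining $\beta_j$ is $a_j+\delta_j\xi$, where $\delta_j\in\R$ and $|\delta_j|\lesssim\omega_j$. Consecutive intervals $[k-1,k+1]$ overlap in a unit interval. Comparing the best approximants on the overlaps gives
\begin{equation}\label{chain}
\ell-a_j=\OO(\hat\omega_j),\qquad v:=\ell-a_j-\delta_j\xi=\OO(\hat\beta_j).
\end{equation}
Since $\ell$ is bounded, $|\ell-a_j|^2\lesssim|v|+\delta_j^2\xi^2$. Exponentiating, we get
\begin{equation}\label{u}
u=\OO(\hat\omega_j),\qquad |u|^2+|u-c\delta_j\xi|=\OO(\hat\beta_j+\omega_j^2).
\end{equation}
The numbers $w_j=1+\kappa c/(j+i)$ are bounded and bounded away from zero. Expanding $1/(x+i)$ about $j$ gives
\[w/w_j=1-ce_j^2\xi+\OO(\tau_j),\qquad\text{where } \tau_j=\hat\omega_j^2+e_j\hat\omega_j+e_j^3 .\]

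Write $F=F_c$, $T_0=F(D)$ and $G(t)=itF(t)$. Let $B$ have kernel $k(\psi(x),x-y)-k(c,x-y)$. By Lemma \ref{rules},
\begin{equation}\label{Texp}
\tilde T/w_j=T_0+B-ce_j^2M_\xi T_0+\OO(\tau_j),\qquad B=\OO(\hat\omega_j).
\end{equation}
Taylor's formula in the variable $c$ gives
\begin{equation}\label{Bexp}
B=M_uG(D)+B_2,\qquad |\partial_y^mB_2(x,y)|\le C_{m,N}|u(x)|^2\jb{x-y}^{-N}.
\end{equation}
Put $\mathcal L(S)=[T_0^*,S]+[S^*,T_0]$. Since $T_0$ is normal, \eqref{Texp} yields
\begin{equation}\label{Xexp}
\tilde X/|w_j|^2=\mathcal L(B)-e_j^2\,\mathcal L(cM_\xi T_0)+\OO(\tau_j).
\end{equation}

Because $[\overline F(D),M_\xi]=-i\overline{F'}(D)$, the operator $\mathcal L(M_\xi H(D))$ is the Fourier multiplier with symbol $2\Im(\overline{F'}H)$. On $[-1,\infty)$ we have $F'=icF$. So on this half-line
\begin{equation}\label{cancel}
\mathcal L(cM_\xi G(D))\ \text{ has symbol }\ 0,\qquad \mathcal L(cM_\xi T_0)\ \text{ has symbol }\ -2|c|^2|F|^2 .
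\end{equation}
The first identity is the reason that real slopes are discarded in $\beta_j$. The second produces the cut-off at $p=1/2$.

Let $Y_a=\chi_a(D)\tilde X\chi_a(D)$ for $a=0$ and $a=2$.

\begin{proposition}\label{upper}
For every $N$,
\[\|P_jY_aP_k\|_{S_q}\le C_N(\hat\beta_j+\hat\omega_j^2+e_j^2)\jb{j-k}^{-N}.\]
\end{proposition}

\begin{proof}
By \eqref{u} and \eqref{Bexp}, $B=\delta_jcM_\xi G(D)+\OO(\hat\beta_j+\omega_j^2)$. Insert this in \eqref{Xexp}. Since $\delta_j$ is real and $\chi_a$ is supported in $[-1,\infty)$, the term containing $\delta_j$ disappears by \eqref{cancel}. Thus $Y_a=\OO(\hat\beta_j+\hat\omega_j^2+e_j^2)$. Now take $l=j$ in the definition of $\OO$.
\end{proof}

In the other direction, $\beta_j$ can be recovered from the action of $Y_2$ on two exponentials. Put
\[E_t(x)=e^{itx},\qquad y_k=\sum_{t\in\{4,2\pi\}}\|Y_2E_t\|_{L^2(J_k)},\qquad b=\rho(D)\psi .\]
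The function $b$ is entire and bounded on $\HH$.

\begin{proposition}\label{lower}
We have $\beta_j\lesssim\hat y_j+\hat\omega_j^2+e_j^2$. If $\kappa=1$, then also
\begin{equation}\label{ode}
|b''(x)+2b(x)/x^2|\lesssim\hat y_j+\tau_j\qquad(x\in J_j,\ j\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $t\in\{4,2\pi\}$ and $\nu_j=\hat y_j+\tau_j$. We have $BE_t=F(t)(e^{itu}-1)E_t$. By \eqref{Bexp} and Lemma \ref{rules}(d), $B^*E_t=\overline G(D)(\bar uE_t)+\OO(\hat\omega_j^2)$. Therefore
\begin{align*}
E_{-t}\,\mathcal L(B)E_t={}&F(t)\big(\overline F(t+D)-\overline F(t)\big)(e^{itu}-1)\\
&+\big(F(t)-F(t+D)\big)\overline G(t+D)\bar u+\OO(\hat\omega_j^2).
\end{align*}
Put
\[g_1(r)=e^{-i\bar cr}-1,\qquad g_2(r)=e^{-i\bar cr}(e^{icr}-1).\]
The only real zero of each is a simple zero at $0$.

Let $m$ be admissible and supported in $[-2,\infty)$. There $\chi_2(t+r)=1$, so
\[m(D)(E_{-t}\tilde XE_t)=m(D)(E_{-t}Y_2E_t)=\OO(\hat y_j).\]
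We use \eqref{Xexp} and \eqref{cancel} and divide by $|w_jF(t)|^2$. This gives
\begin{equation}\label{symbol}
(mg_1)(D)e^{itu}+i(t+D)(mg_2)(D)\bar u+2m(0)|c|^2e_j^2=\OO(\nu_j).
\end{equation}

\emph{Low frequencies.} Let $m$ be supported in $[-2,2]$. By Lemma \ref{rules}(d) we may replace $e^{itu}$ by $1+itu$ in \eqref{symbol}. The left side is then affine in $t$. We have two values of $t$, so both coefficients are $\OO(\nu_j)$:
\[
iD(mg_2)(D)\bar u+2m(0)|c|^2e_j^2=\OO(\nu_j),\qquad (mg_1)(D)u+(mg_2)(D)\bar u=\OO(\nu_j).
\]
In the first relation take $m(r)=ir\rho(r)/g_2(r)$, for which $m(0)=1/c$. After complex conjugation we get, pointwise,
\begin{equation}\label{b2}
b''+2ce_j^2=\OO(\nu_j).
\end{equation}
Since $b-c=\rho(D)u=\OO(\hat\omega_j)$ pointwise, this gives \eqref{ode}.

In the second relation take $m=\rho$. The functions $g_1(r)+i\bar cr$ and $g_2(r)-icr$ are smooth multiples of $r^2$, so \eqref{b2} controls their contributions. What remains is $-\bar cb'+c\overline{b'}$. Hence, pointwise,
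\begin{equation}\label{b1}
\Im(b'/c)=\OO(\nu_j+e_j^2).
\end{equation}

\emph{High frequencies.} In \eqref{symbol} take $m=(1-\rho)1_{(0,\infty)}/g_1$, which is admissible. The spectrum of $\bar u$ lies in $(-\infty,0]$, and that of $e^{itu}\in H^\infty$ lies in $[0,\infty)$. So $e^{itu}-\rho(D)e^{itu}=\OO(\nu_j)$. By Lemma \ref{rules}(d),
\[\rho(D)e^{itu}=1+it(b-c)+\OO(\hat\omega_j^2)=e^{it(b-c)}+\OO(\hat\omega_j^2).\]
The map $z\mapsto(e^{4iz},e^{2\pi iz})$ is injective with nonvanishing derivative, so it is bi-Lipschitz on bounded sets. It follows that $\psi-b=\OO(\nu_j)$.

Put $\gamma=b(j)/c-1$ and $\delta=\Re(b'(j)/c)$, both of modulus $\lesssim\hat\omega_j$. The last estimate, \eqref{b2} and \eqref{b1} give
\[\|\psi-\exp(a_j+\gamma+\delta\xi)\|_{L^2[j-1,j+1]}\lesssim\nu_j+e_j^2 .\]
If $\hat\omega_j$ is below a small fixed number, we may take logarithms and obtain $\beta_j\lesssim\nu_j+e_j^2$. Otherwise $\beta_j\lesssim\hat\omega_j^2$ trivially.
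\end{proof}

\section{Singular values of the self-commutator}

We first control the quadratic errors $\omega_j^2$.

\begin{lemma}\label{quad}
We have $\Sigma_n(\omega^2)\lesssim\Sigma_n(\beta)$. Suppose in addition that $\beta\in\ell^1$, or that $q=3/4$ and $\beta\to0$. Then for each $\gamma>0$ there is $C_\gamma$ such that
\[\Sigma_n(\omega^2)\le\gamma\Sigma_n(\beta)+C_\gamma\qquad\text{for all }n.\]
\end{lemma}

\begin{proof}
If $\beta\equiv0$, then $\psi$ is constant and there is nothing to prove. Otherwise let $\lambda=\rho(D)\ell$. This function and its derivatives belong to $H^\infty$. Since $\rho(D)$ fixes affine functions, \eqref{chain} gives
\begin{equation}\label{lam}
|\lambda''|+|\Im\lambda'|\lesssim\hat\beta_j\ \text{ on }J_j,\qquad |\lambda(j)-a_j|\lesssim\hat\beta_j,\qquad\omega_j\lesssim\hat\beta_j+|\lambda'(j)| .
\end{equation}

Put $\mu=(\mathcal M(\hat\beta^{q/2}))^{2/q}$. Then $\mu\ge\hat\beta$, and $\Sigma_n(\mu)\lesssim\Sigma_n(\beta)$ by (F4). The subharmonic function $|\lambda''|^{q/2}$ is majorized by its Poisson integral, so $|\lambda''(j+iy)|\lesssim\mu_j$ for all $y>0$. Hence, for $L>0$,
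\begin{equation}\label{interp}
|\lambda'(j)|\lesssim L\mu_j+g(L)/L,\qquad g(L):=L\sup_x|\lambda'(x+iL)|\le\|\lambda\|_\infty .
\end{equation}
The choice $L=\mu_j^{-1/2}$ gives $\omega_j^2\lesssim\mu_j$, which proves the first claim.

Suppose that $\beta\in\ell^1$. Then $\Im\lambda'\in L^1(\R)$ and
\[\lambda'(z)=\frac1\pi\int\frac{\Im\lambda'(t)}{t-z}\,dt .\]
We have $\int\Im\lambda'=0$, since otherwise $\lambda(iy)$ would be unbounded. Consequently
\[g(L)\lesssim\int|\Im\lambda'(t)|\min(1,|t|/L)\,dt\to0\qquad(L\to\infty).\]
Also $\mu_j\to0$. Taking $L=\gamma\mu_j^{-1/2}$ in \eqref{interp}, with $\gamma$ arbitrarily small, shows that $\omega_j^2=o(\mu_j)$. This gives the second claim.

Finally let $q=3/4$ and $\beta\to0$, and put $m_j=(\mathcal M\hat\beta)_j$. The Poisson formula for $\lambda''$ and the identity $\lambda''(z)=\frac1\pi\int\Im\lambda'(t)(t-z)^{-2}dt$ give $|\lambda''(j+iy)|\lesssim m_j\min(1,1/y)$. So $|\lambda'(j)|\lesssim m_j(1+\log L)+1/L$ for $L\ge1$, and hence $\omega_j\lesssim m_j^{3/4}$. By (F4),
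\[\Sigma_n(\omega^2)\lesssim\sum_{k\le n}(\beta_k^*)^{9/8}.\]
This suffices, because $9/8>3/4$ and $\beta_k^*\to0$.
\end{proof}

\begin{lemma}\label{Z}
We have
\[\Sigma_n(ZZ^*)\lesssim\Sigma_n(\omega^2+e^2),\qquad \Sigma_n(\chi_2(D)ZZ^*\chi_2(D))\lesssim\Sigma_n(\omega^2+e^4).\]
\end{lemma}

\begin{proof}
We have $\chi_2(D)Z=\chi_2(D)\tilde T(I-\chi_1(D))(I-P)$. Since $\chi_2(1-\chi_1)=0$, \eqref{Texp} shows that $\chi_2(D)\tilde T(I-\chi_1(D))=\OO(\hat\omega_j+e_j^2)$. The second estimate now follows from Lemma \ref{block} and (F2).

For the first estimate it suffices, by (F2), to prove $\Sigma_n(Z)\lesssim\Sigma_n(\omega+e)$. Replacing $w$ by $1$ changes $\tilde T$ by $\OO(e_j)$, so we may assume $w=1$. Put $\vartheta(t)=t1_{[-2,0]}(t)$. Expanding $e^{i\psi t}$ in a power series gives
\[Z=\sum_{m\ge1}\frac1{m!}PM_{\psi^m}\vartheta(D)V_m,\qquad\|V_m\|\le2^{m-1}.\]
Since $\omega_j(\psi^m)\le mK^{m-1}\omega_j(\psi)$, it is enough to show that
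\begin{equation}\label{hankel}
\Sigma_n(PM_a\vartheta(D))\lesssim\Sigma_n(\omega(a)),\qquad a\in L^\infty(\R).
\end{equation}

Consider first the ramp $h(x)=\min(1,\max(0,x))$. Choose $\zeta\in C_c^\infty(-\infty,0)$ equal to $1$ on $[-2,-1]$, and write $\vartheta(t)=\sum_{\nu\ge0}\zeta(2^\nu t)\vartheta_\nu(t)$ with $|\vartheta_\nu|\le2^{1-\nu}$. By dilation, $PM_h\zeta(2^\nu D)$ is unitarily equivalent to $P[M_{h(2^\nu\cdot)},\zeta(D)]$. The $(l,k)$ block of this commutator vanishes if $l,k\ge1$ or $l,k\le-1$. In all other cases its $S_q$ quasi-norm is at most $C_N\jb{l-k}^{-N}$. So these commutators are bounded in $S_q$ uniformly in $\nu$, and $PM_h\vartheta(D)\in S_q$.

For general $a$, let $a^\sharp$ be the piecewise linear function whose value at $j$ is the mean of $a$ on $[j-1,j+1]$. Let $d_j$ be its slope on $J_j$. Then
\[|d_j|+\|a-a^\sharp\|_{L^2(J_j)}\lesssim\omega_j(a)+\omega_{j+1}(a).\]
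Since $\vartheta(D)=\rho(D/2)\vartheta(D)$, Lemmas \ref{rules}(b) and \ref{block} give the required bound for $a-a^\sharp$. Next write
\[a^\sharp=\sum_{|d_j|>d_n^*}d_jh(\cdot-j)+a^\flat .\]
The sum has fewer than $n$ terms, and it contributes $\lesssim\Sigma_n(d)$ by the case of the ramp. The function $a^\flat$ has Lipschitz constant at most $d_n^*$, and
\[PM_{a^\flat}\vartheta(D)=\tfrac12P[M_{a^\flat},D-|D|]\,1_{[-2,0]}(D).\]
By Theorem \ref{cal} it contributes $\lesssim n(d_n^*)^q\le\Sigma_n(d)$. This proves \eqref{hankel}.
\end{proof}

The next lemma rules out large oscillations, about which the linearization says nothing.

\begin{lemma}\label{rigid}
If $X$ is compact, then $\omega_j\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{block}, $T-C$ is compact. Hence $[C^*,C]$ is compact. Let $s>0$ be small and $L=4K/\epsilon$. Let $Q_0$ and $Q_1$ be the projections of $H^2$ onto the functions with spectrum in $[0,2s]$ and in $[Ls,\infty)$ respectively.

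The identity $C(E_tf)=E_te^{it\psi}Cf$ shows that $C$ leaves $E_tH^2$ invariant for every $t\ge0$, and that $\|CQ_1\|\le e^{-4Ks}$. Taylor's series gives $\|(C-I)Q_0\|\le e^{2Ks}-1$. By the invariance, $Q_1C^*=Q_1C^*Q_1$ and $C^*Q_0=Q_0C^*Q_0$. So $V=Q_1CQ_0$ satisfies
\[Q_1[C^*,C]Q_0=(Q_1C^*Q_1)V-V(Q_0C^*Q_0).\]
Taking essential norms, we get $\|V\|_e\le(e^{-4Ks}+e^{2Ks}-1)\|V\|_e$. The factor is less than $1$ for small $s$, so $V$ is compact.

Let $f(z)=(e^{i\gamma z}-1)/(i\gamma z)$, where $0<\gamma\le s$ is so small that $|f-1|\le s$ for $|z|\le K+1$. Then $|f|\le1$ on $\HH$, and both $f$ and $E_sf$ lie in the range of $Q_0$. Their translates by $j$ tend weakly to zero as $|j|\to\infty$. Put $\psi_j=\psi(\cdot+j)$ and
\[h_j(x)=(e^{is\psi_j(x)}-1)\,f(x+\psi_j(x)).\]
Then $h_j\in H^2$, and compactness of $V$ gives $\|Q_1h_j\|_2\to0$. Hence $h_j-\rho(D/Ls)h_j\to0$ in $L^2$.

Since $\|h_j\|_\infty\le Ks$, the derivative of $\rho(D/Ls)h_j$ is bounded by a constant times $s^2$. On $[-1,1]$ we also have $|h_j-is\psi_j|\lesssim s^2$. Therefore $\limsup_{|j|\to\infty}\omega_j(\psi)\lesssim s$, with a constant independent of $s$. Let $s\to0$.
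\end{proof}

\begin{proposition}\label{two}
For every $0<q\le1$,
\begin{equation}\label{U}
\Sigma_n(X)\lesssim\Sigma_n(\beta+e^2).
\end{equation}
If $X$ is compact, and either $q=3/4$ or $\beta\in\ell^1$, then
\begin{equation}\label{Lo}
\Sigma_n(\beta)\lesssim1+\Sigma_n(X)+\Sigma_n(e^2).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{corner}, $X=PY_0P+ZZ^*$. So \eqref{U} follows from Proposition \ref{upper} and Lemmas \ref{block}, \ref{quad} and \ref{Z}.

For \eqref{Lo}, fix $t\in\{4,2\pi\}$, a set $S$ of $n$ integers, and an integer $R\ge2$. Let $\Pi_k$ be the projection onto the unit vector $P_kE_t$. For residues $\alpha,\alpha'$ modulo $R$, the operator
\[\sum_{j\in S,\ j\equiv\alpha}\ \sum_{k\equiv\alpha'}P_jY_2\Pi_k\]
is $Y_2$ multiplied on each side by a projection. Its terms with $|j-k|<R/2$ form a direct sum of at most $n$ rank one operators. By (F1), the sum of $\|P_jY_2\Pi_k\|^q$ over these terms is at most $\Sigma_n(Y_2)$ plus the same sum over the remaining terms. Adding over $\alpha$ and $\alpha'$, we get
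\[
\sum_{j\in S}\|Y_2E_t\|^q_{L^2(J_j)}\le R^2\Sigma_n(Y_2)+2\sum_{j\in S}\ \sum_{|k-j|\ge R/2}\|P_jY_2P_k\|^q .
\]
Proposition \ref{upper} estimates the last sum. By \eqref{corner}, $Y_2=\chi_2(D)(X-ZZ^*)\chi_2(D)$. Lemmas \ref{quad} and \ref{Z} therefore give
\begin{equation}\label{transfer}
\Sigma_n(y)\lesssim R^2\big(\Sigma_n(X)+\Sigma_n(\omega^2+e^4)\big)+R^{-1}\Sigma_n(\beta+e^2),
\end{equation}
with a constant independent of $R$.

By Proposition \ref{lower}, $\Sigma_n(\beta)\lesssim\Sigma_n(y)+\Sigma_n(\omega^2+e^2)$. All these quantities are finite. Fixing $R$ large, we absorb the term $R^{-1}\Sigma_n(\beta)$ and obtain
\[\Sigma_n(\beta)\lesssim\Sigma_n(X)+\Sigma_n(\omega^2)+\Sigma_n(e^2).\]
Lemma \ref{rigid} gives $\beta\to0$. So Lemma \ref{quad} allows us to absorb $\Sigma_n(\omega^2)$ as well.
\end{proof}

On the disc, no choice of $\psi$ can cancel the term $e_j^2$.

\begin{proposition}\label{cut}
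If $\kappa=1$ and $\beta\in\ell^1$, then $\liminf_n n^{-1/3}\sum_{k\le n}s_k(X)^{1/3}>0$.
\end{proposition}

\begin{proof}
Take $q=1/3$, so that $\Sigma_n(e^2)\asymp n^{1/3}$. By \eqref{U}, $X$ is compact. Suppose that $\Sigma_n(X)=o(n^{1/3})$ along a subsequence, and restrict $n$ to that subsequence.

By \eqref{Lo}, $\Sigma_n(\beta)\lesssim n^{1/3}$. Hence $\Sigma_n(\omega^2)=o(n^{1/3})$ by Lemma \ref{quad}, and $\Sigma_n(\tau)=o(n^{1/3})$ by the Cauchy--Schwarz inequality. Since $R$ is arbitrary in \eqref{transfer}, also $\Sigma_n(y)=o(n^{1/3})$. Put
\[G_n(z)=n^2b''(nz)+2b(nz)/z^2 .\]
By \eqref{ode},
\[\int_1^2|G_n(x)|^{1/3}dx\lesssim n^{-1/3}\Sigma_n(\hat y+\tau)\to0 .\]
Cauchy's estimate gives $|G_n(z)|\lesssim(\Im z)^{-2}$ on $\HH$.

On the upper half-disc with diameter $[1,2]$, majorize $\log|G_n|$ by its integral against harmonic measure, which has bounded density. The integral over the arc is bounded above. The integral over $[1,2]$ tends to $-\infty$ by Jensen's inequality. Thus $G_n\to0$ at every point of the half-disc.

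Let $\Psi$ be a locally uniform limit in $\HH$ of a subsequence of the functions $b(nz)$. Then $z^2\Psi''+2\Psi=0$. So $\Psi$ is a linear combination of $z^{(1\pm i\sqrt7)/2}$, and $\Psi(iy)\to0$ as $y\to0$. But $\psi-b\in E_1H^\infty$, so $\Psi$ is also the limit of $\psi(nz)$ and $\Im\Psi\ge\epsilon$. This is a contradiction.
\end{proof}

\section{Main results}

We begin with the upper half-plane.

\begin{thma}
Let $\psi\in H^\infty(\HH)$ with $\Im\psi>\epsilon>0$, let $\varphi(z)=z+\psi(z)$, and let $X=[C_\varphi^*,C_\varphi]$ on $H^2(\HH)$.
\begin{itemize}
\item[(i)] $X$ is compact if and only if $\omega_j(\arg\psi)\to0$.
\item[(ii)] For $0<p<\infty$ and $0<r\le\infty$, $X\in S_{p,r}$ if and only if $\beta\in\ell^{p,r}$. For $p>1/2$ this is equivalent to $\omega(\arg\psi)\in\ell^{p,r}$.
\end{itemize}
\end{thma}

\begin{proof}
Here $e=0$. By Lemma \ref{arg} we may work with $\beta$ throughout. Sufficiency in both parts follows from \eqref{U} and (F3). Necessity in (i) follows from Lemma \ref{rigid}.

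Let $X\in S_{p,r}$. If $p>3/4$, then \eqref{Lo} with $q=3/4$ and (F3) give $\beta\in\ell^{p,r}$. If $p\le3/4$, then $X\in S_1$, so $\beta\in\ell^1$ by the case just proved. Now \eqref{Lo} is available for every $q$, and any $q<p$ gives $\beta\in\ell^{p,r}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Now $\kappa=1$. The preceding proof gives (i) without change. It also gives (iv) whenever $e^2\in\ell^{p,r}$, that is, for $p>1/2$ and for $(p,r)=(1/2,\infty)$. Together with Lemma \ref{arg} this proves (ii).

Suppose that $s_n(X)=o(n^{-2})$. Then $X\in S_1$, so $\beta\in\ell^1$, and Proposition \ref{cut} is contradicted. This proves the first statement of (iii). It also proves the remaining cases of (iv), in which both conditions always fail.

If $\eta$ is constant, then $\beta=0$, and $s_n(X)\lesssim n^{-2}$ by (iv). For positive integers $L$ and large $n$, Proposition \ref{cut} gives
\[(Ln)^{1/3}\lesssim\sum_{k\le Ln}s_k(X)^{1/3}\lesssim n^{1/3}+Ln\,s_n(X)^{1/3},\]
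with constants independent of $L$. Fixing $L$ large yields $s_n(X)\gtrsim n^{-2}$.
\end{proof}

The following examples apply both on the disc and on the half-plane.

1. For $\psi=i\exp(e^{iz})$ we have $\arg\psi(x)=\pi/2+\sin x$. So a quasi-parabolic operator need not be essentially normal.

2. The function $\psi=i\exp(e^{iz}/\log(z+3i))$ is continuous on $\R\cup\{\infty\}$, and $\omega_j(\arg\psi)\asymp1/\log|j|$ for large $|j|$. Here $X$ is compact but lies in no $S_p$. Thus the hypothesis of \cite{G} gives no Schatten class information.

3. Let $N_k=2^{2^k}$ and
\[\log\psi(z)=\frac{i\pi}2+\frac1\pi\sum_{k\ge1}2^{-k}\log\frac{z-2N_k+i}{z-N_k+i}.\]
The terms are uniformly bounded, and the $k$th is $\lesssim2^{-k}$ unless $N_k/2\le|z+i|\le4N_k$. So $\log\psi$ is bounded, and $\pi/2\le\arg\psi\le\pi/2+1$. Moreover
\[\omega_j(\arg\psi)\lesssim\sum_k2^{-k}\big(\jb{j-N_k}^{-2}+\jb{j-2N_k}^{-2}\big),\]
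so $X\in S_p$ for every $p>1/2$. On the other hand, $\Re a_j$ tends to $\pi^{-1}\log2$ along $j=N_k$ and to $-\pi^{-1}\log2$ along $j=2N_k$. Hence $\sum_j\omega_j(\psi)=\infty$. So $\arg\psi$ cannot be replaced by $\psi$ in the criterion when $1/2<p\le1$.

\section{Further results}

We now relate the size of $X$ to the essential spectrum. A description of $\sigma_e(C_\varphi)$ for arbitrary symbols is given in \cite{CG}. The special case that we need follows quickly from Section 3, so we include a proof. Below, $T$ is either the disc operator or the half-plane operator.

\begin{thmc}
Suppose that $\omega_j(\arg\psi)\to0$. Let $\mathcal C$ be the set of limit points of $\psi(x+i)$ as $x\to\pm\infty$. Then
\[\sigma_e(T)=\{e^{ict}:c\in\mathcal C,\ t\ge0\}\cup\{0\}.\]
\end{thmc}

\begin{proof}
By Theorems A and B, $T$ is essentially normal, and $\omega_j\to0$ by Lemma \ref{rigid}. By the Poisson formula, $\mathcal C$ is then the set of limit points of $(c_j)$. By \eqref{Texp}, $\tilde T-F_{c_j}(D)=\OO(\hat\omega_j+e_j)$.

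Suppose that $c_j\to c$ along a subsequence with $|j|\to\infty$. Then $\|(\tilde T-F_c(D))f(\cdot-j)\|\to0$ for compactly supported $f\in L^2$, and hence for all $f\in L^2$. The translates $f(\cdot-j)$ tend weakly to zero. So every approximate eigenvalue of $F_c(D)$ on $H^2$ belongs to $\sigma_e(T)$. This gives one inclusion.

Let $\zeta$ lie outside the stated set. There are $0<\delta\le1$ and a compact neighbourhood $U\subset\HH$ of $\mathcal C$ such that $|e^{ict}-\zeta|\ge\delta$ for $c\in U$ and $t\ge-\delta$. The multipliers
\[m_c(t)=\frac{\chi(t/\delta)}{e^{ict}-\zeta},\qquad c\in U,\]
are uniformly admissible. Put $c_j'=c_j$ if $c_j\in U$, and choose $c_j'\in U$ arbitrarily for the finitely many other $j$. Then $W=\sum_jP_jm_{c_j'}(D)$ is bounded, and
\[W(\tilde T-\zeta)-\chi(D/\delta)=\sum_jP_jm_{c_j'}(D)\big(\tilde T-F_{c_j'}(D)\big)\]
is compact by Lemma \ref{block}. Compressing to $H^2$, we see that $T-\zeta$ is left invertible in the Calkin algebra. It is normal there, so it is invertible.
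\end{proof}

In \cite[Theorems A and B]{G} this formula is stated for quasi-continuous $\psi$, with the full cluster set of $\psi$ at infinity in place of $\mathcal C$. That set can be too large. To see this, let
\[g_k(z)=\Big(\frac{i\delta_k}{z-3k+i\delta_k}\Big)^{2^{-k}},\qquad\psi=2i+\sum_{k\ge1}g_k ,\]
where $\delta_k>0$ is so small that $|g_k|\le2^{-k}$ on $\HH$ outside the disc $|z-3k|<2^{-k}$. Then $\psi\in H^\infty$ and $|\Im g_k|\le2^{-k}\pi/2$. So $\Im\psi\ge2-\pi/2$, and $\Im\psi$ is continuous on $\R\cup\{\infty\}$. Since $\bar\psi=\psi-2i\Im\psi$, the function $\psi$ is quasi-continuous. Its cluster set at infinity contains $\lim_k\psi(3k)=1+2i$. However, $\|\psi-2i\|_{L^2(J_j)}\to0$. Hence $\mathcal C=\{2i\}$ and $\sigma_e(T)=[0,1]$.

\begin{thmd}
If the self-commutator $X$ of a quasi-parabolic composition operator $T$ is of trace class, then
\[\sigma_e(T)=\{\exp(ie^{i\theta_0}t):t\ge0\}\cup\{0\}\]
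for some $\theta_0\in(0,\pi)$, and $\operatorname{tr}X=0$. On the other hand, there is a quasi-parabolic $T$ with $s_n(X)\lesssim1/n$ whose essential spectrum has nonempty interior.
\end{thmd}

\begin{proof}
If $X\in S_1$, then $\beta\in\ell^1$. In the proof of Lemma \ref{quad} we saw that $\Im\lambda'$ is then integrable with integral zero. So $\Im\lambda$ has the same limit $\theta_0$ at $+\infty$ and at $-\infty$. By \eqref{lam}, $\arg c_j\to\theta_0$, and Theorem C gives the formula.

By the theorem of Carey and Pincus \cite{CP}, $\operatorname{tr}[T^*,T]$ is a constant multiple of the area integral of an integrable function which equals $\operatorname{ind}(T-\zeta)$ off $\sigma_e(T)$. Our spiral has area zero and connected complement, so the index vanishes off it. Hence the trace is zero.

For the last statement take $\psi=i\exp((z+i)^i)$. Then $\omega_j(\arg\psi)\lesssim1/\jb j$, so $X\in S_{1,\infty}$. The limit points of $\arg\psi(x+i)$ fill the interval $[\pi/2-1,\pi/2+1]$. By Theorem C, $\sigma_e(T)$ has nonempty interior.
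\end{proof}

\begin{thebibliography}{99}
\bibitem{BeS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Estimates of singular numbers of integral operators}, Russian Math. Surveys 32 (1977), 15--89.
\bibitem{BLNS} P. S. Bourdon, D. Levi, S. K. Narayan and J. H. Shapiro, \emph{Which linear-fractional composition operators are essentially normal?}, J. Math. Anal. Appl. 280 (2003), 30--53.
\bibitem{Ca} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. USA 53 (1965), 1092--1099.
\bibitem{CP} R. W. Carey and J. D. Pincus, \emph{Mosaics, principal functions, and mean motion in von Neumann algebras}, Acta Math. 138 (1977), 153--218.
\bibitem{CG} R.-Y. Chen and Y.-X. Gao, \emph{The spectrum and essential spectrum of composition operators on $H^2(\DD)$}, arXiv:2612.33024.
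\bibitem{Co} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory 9 (1983), 77--106.
\bibitem{EJ} S. Elliott and M. T. Jury, \emph{Composition operators on Hardy spaces of a half-plane}, Bull. London Math. Soc. 44 (2012), 489--495.
\bibitem{GLM} E. A. Gallardo-Guti\'errez, M. Lindstr\"om and P. Mleczko, \emph{Spectra of composition operators on Hardy spaces: towards a complete description}, arXiv:2612.36771.
\bibitem{G} U. G\"ul, \emph{Essential spectra of quasi-parabolic composition operators on Hardy spaces of analytic functions}, J. Math. Anal. Appl. 377 (2011), 771--791; arXiv:1002.4640.
\bibitem{GK} U. G\"ul and B. B. Koca, \emph{An invertibility criterion in a C*-algebra acting on the Hardy space with applications to composition operators}, arXiv:1705.04342.
\bibitem{Ka} M. Katz, \emph{Essentially normal composition operators on $H^2$}, arXiv:1503.06165.
\bibitem{KM} T. Kriete and J. Moorhouse, \emph{Linear relations in the Calkin algebra for composition operators}, Trans. Amer. Math. Soc. 359 (2007), 2915--2944.
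\bibitem{L} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. 73 (1987), 345--368.
\bibitem{Mc} C. A. McCarthy, \emph{$c_p$}, Israel J. Math. 5 (1967), 249--271.
\bibitem{R} M. Rosenblum, \emph{On the operator equation $BX-XA=Q$}, Duke Math. J. 23 (1956), 263--269.
\end{thebibliography}

\end{document}
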